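\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Afp}{\mathbb{A}_f^{(p)}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ig}{\mathfrak{I}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kir}{\mathrm{Kir}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
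\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Local-global compatibility without Hida theory]{Local-global compatibility on the ordinary Igusa variety without Hida theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Howe's local-global compatibility theorem for the eigenspace cut out by a classical cusp form in the functions on the ordinary Caraiani-Scholze Igusa variety for $\GL_2$. Hida theory is replaced by one identity between $2\times 2$ matrices, which is easily checked on classical forms and passes to $p$-adic limits. The identity also rules out the generalized eigenvectors that Howe's theorem allows, so we obtain the exact description of the eigenspace that he conjectured.
\end{abstract}

\maketitle
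\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be any prime. In \cite{Howe25}, Howe studies the $\Cp$-Banach space $\V=\V^{\mathrm{cusp}}_{b,\Cp}$ of cuspidal functions on the ordinary Caraiani-Scholze Igusa variety for $\GL_2$. His main theorem bounds the eigenspace of a classical cusp form in $\V$, from above and from below, in terms of its Galois representation at $p$. He conjectures that the lower bound is sharp. Most of his work goes into the upper bound, which is deduced from Hida theory. The purpose of this note is to give a direct argument for the upper bound. That argument proves the conjecture as well.

\subsection{Local-global compatibility}
Let $S_k$ be the representation of $\GL_2(\Af)$ on cusp forms of weight $k\geq 2$ over $\Cp$, and let $\pi=\pi_p\otimes\pi^{(p)}\subseteq S_k$ be irreducible. Let $\rho$ be the $p$-adic Galois representation of $\pi$, and $\rho_p$ its restriction to $\Gal(\overline{\Q}_p/\Q_p)$. Taking $q$-expansions realizes
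\[ W_\pi:=\Hom_{\GL_2(\Afp)}(\pi^{(p)},\V) \]
as a translation-invariant space of bounded continuous functions on $\Q_p^\times$ (see \S\ref{ss.embedding}). Let $\cS$ be the space of continuous functions $\Q_p^\times\to\Cp$ with limit zero at $0$ and at $\infty$.

\begin{maintheorem}\label{main.lg}
As spaces of functions on $\Q_p^\times$,
\[ W_\pi=\cS+\sum_{\chi\subset\rho_p}\Cp\cdot 1_{\Z_p}\chi. \]
The sum is over the one-dimensional subrepresentations of $\rho_p$, regarded as characters of $\Q_p^\times$ through local class field theory.
\end{maintheorem}

The theorem of \cite[\S1.2]{Howe25} says that $W_\pi$ contains the right-hand side, and is contained in the space obtained by adjoining finitely many functions $1_{\Z_p}\chi\, v_p^a\log^b$. Theorem \ref{main.lg} says that only $a=b=0$ is needed. This is \cite[Conjecture 1.2.1]{Howe25}, which is proved there when $\rho_p$ is irreducible.

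\subsection{A matrix identity}
For $g$ in the Weil group $W_{\Q_p}$, let $[g]$ be its image in the group algebra $\Cp[\Q_p^\times]$ under the reciprocity map. This algebra acts on functions by translation. For $g,h\in W_{\Q_p}$, put
\[ P_\rho(g,h):=\bigl(\rho(g)-[g]\bigr)\bigl(\rho(h)+[h]-\tr\rho(h)\bigr)\in M_2(\Cp[\Q_p^\times]). \]

\begin{maintheorem}\label{main.identity}
Every entry of $P_\rho(g,h)$ maps $W_\pi$ into $\cS$.
\end{maintheorem}

\subsubsection{}
The argument runs as follows. Modulo $\cS$, the Kirillov model of $\pi_p$ is either zero or a line on which $\Q_p^\times$ acts by a subcharacter of $\rho_p$. On that line $P_\rho(g,h)$ becomes
\[ \begin{bmatrix}0&*\\0&*\end{bmatrix}\begin{bmatrix}*&*\\0&0\end{bmatrix}=0. \]
This vanishing can be expressed using only traces of $\rho$, and these are limits of Hecke eigenvalues. It therefore extends from classical forms to their limits, which gives Theorem \ref{main.identity}. Now take $h$ such that $\rho(h)$ has distinct eigenvalues. The two columns of $P_\rho(g,h)$ then show that $W_\pi/\cS$ is a sum of eigenspaces for subcharacters of $\rho_p$. This is the upper bound in Theorem \ref{main.lg}.

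\begin{remark}
The upper bound in \cite{Howe25} uses $p$-adic Fourier theory and topological coinvariants, the density of classical forms of one fixed weight, the ordinary projector, Hida's duality and finiteness theorems, the structure of admissible Banach representations, and Kisin's description at $p$ of the Galois representations of ordinary $p$-adic eigenforms. We need none of these. We take definitions from \cite{Howe25}, but no results.

The two proofs share the standard facts on classical forms listed in \S\ref{s.prelim} and the $q$-expansion principle. Our lower bound follows Howe's. In particular, when $\rho_p$ is split, one vector comes from the companion form theorem of Breuil and Emerton \cite{BE}, exactly as in \cite{Howe25}. That theorem plays no other role.
\end{remark}

\begin{remark}
The vanishing of such a product of matrices is a known way to say that a pseudo-representation is ordinary. Our version is adapted from Calegari and Specter \cite[Definition 2.5]{CalSp}, who credit Wang-Erickson with the idea of testing the condition against the global Galois group; see also \cite{WWE}. Interpolating traces by Hecke operators goes back to Wiles \cite{Wiles}. What we add is that the identity holds on Kirillov functions modulo $\cS$, where it determines $W_\pi$ with no finiteness input.
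\end{remark}

\subsection{Outline}
Section \ref{s.prelim} collects the facts about classical forms. Section \ref{s.igusa} recalls the space $\V$ and proves the two properties of it that we use. Both theorems are proved in \S\ref{s.proof}.

\section{Preliminaries on classical forms}\label{s.prelim}

\subsection{Notation}
Our normalizations are those of \cite{Howe25}. Modular forms are sections of powers of $\omega_{E^\vee}$, Frobenius elements $\Fr_\ell$ are geometric, and the reciprocity map sends them to uniformizers. The cyclotomic character is then $x\mapsto x|x|$, and we give it Hodge-Tate weight $-1$.

Fix compatible primitive roots of unity $\zeta_n\in\Cp$, and let $\tau$ be the character of $\Af/\hat\Z=\Q/\Z$ with $\tau(1/n)=\zeta_n$. Let $T\subseteq\GL_2$ be the diagonal torus. Put $G^p=\GL_2(\Afp)$, and $[a]=\diag(a,1)$ for $a\in\Af^\times=\Q_{>0}\times\hat\Z^\times$. The letter $M$ denotes an integer $M\geq 3$ prime to $p$, and $K(M)\subseteq G^p$ is the principal congruence subgroup of level $M$.

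For functions $\phi$ on $\Q_p^\times$ and $y$ on $(\Afp)^\times$, we write $\phi\otimes y$ for the function $x\mapsto\phi(x_p)y(x^{(p)})$ on $\Af^\times$. Let $\cC$ be the Banach space of bounded continuous functions $\Q_p^\times\to\Cp$ with limit zero at $\infty$. Then $\cS$ is the closure in $\cC$ of the space $C_c^{\mathrm{sm}}$ of locally constant functions of compact support.

\subsection{Kirillov models and Galois representations}\label{ss.facts}
Let $k\geq2$. We use the following standard results.

\begin{enumerate}
\item (\cite{JL}, \cite{Casselman}.) The space $S_k$ is a direct sum of irreducible representations $\pi=\pi_p\otimes\pi^{(p)}$. Each of $\pi$, $\pi_p$, $\pi^{(p)}$ has a $\tau$-Whittaker functional, unique up to scalars. It has a Kirillov model, in which this functional is evaluation at $1$ and
\begin{equation}\label{eq.kirillov}
\left(\begin{bmatrix}a&b\\0&1\end{bmatrix}f\right)(x)=\tau(bx)f(ax).
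\end{equation}
\emph{We identify $\pi_p$ and $\pi^{(p)}$ with their Kirillov models.} Let $N$ be the conductor of $\pi^{(p)}$, and $\xi\in\pi^{(p)}$ the new vector with $\xi(1)=1$. It is supported in $\hat\Z^{(p)}$ and invariant under $(\hat\Z^{(p)})^\times$.

\item (\cite{Deligne}, \cite{Ribet}.) There is a continuous irreducible $\rho:\Gal(\overline\Q/\Q)\to\GL_2(\Cp)$, defined over a finite extension of $\Q_p$, with the following property. If $\ell\neq p$ and $\pi_\ell$ is unramified, then $\rho$ is unramified at $\ell$ and $T_\ell$ acts on spherical vectors by $\tr\rho(\Fr_\ell)$. Here $T_\ell$ is $1/\ell$ times the double coset operator of $\diag(\ell,1)\in\GL_2(\Q_\ell)$.

\item (\cite{Saito}, with \cite[Theorems 4.7.2 and 4.7.3]{Bump}.) The representation $\rho_p$ is potentially semistable with Hodge-Tate weights $0$ and $k-1$. Let $\sigma_p$ be its Frobenius-semisimple Weil-Deligne representation. Then $\pi_p$ is spanned by $C_c^{\mathrm{sm}}$, by the functions $1_{\Z_p}\eta$ for the characters $\eta\subseteq\sigma_p$ killed by monodromy, and, if $\sigma_p=\eta\oplus\eta$, by $1_{\Z_p}v_p\eta$.
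\end{enumerate}

\begin{lemma}\label{lem.classical}
If $\rho_p$ is irreducible, then $\pi_p\subseteq\cS$. Otherwise $\rho_p$ has a subcharacter $\chi_0$ of Hodge-Tate weight $0$, and
\[ 1_{\Z_p}\chi_0\in\pi_p\subseteq\cS+\Cp\cdot1_{\Z_p}\chi_0. \]
\end{lemma}
\begin{proof}
The two Frobenius slopes of $D=D_{\mathrm{pst}}(\rho_p)$ have sum $k-1>0$. The part $D_0$ of least slope is killed by monodromy, so it is a subobject. Weak admissibility gives $0\leq t_H(D_0)\leq t_N(D_0)$. Note also that if a character $\eta\subseteq\sigma_p$ has slope $v_p(\eta(p))>0$, then $1_{\Z_p}\eta$ and $1_{\Z_p}v_p\eta$ lie in $\cS$.

If both slopes are positive, (3) gives $\pi_p\subseteq\cS$. Moreover $\rho_p$ is irreducible, since a one-dimensional constituent of weight $0$ would have slope $0$. In the remaining case $D_0$ has rank one and $t_H(D_0)=t_N(D_0)=0$. It therefore comes from a character $\chi_0\subset\rho_p$ of weight $0$. Such a character is its own Weil-Deligne representation. The other slope is positive, so (3) gives the claim.
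\end{proof}

\section{The ordinary Igusa variety and its Kirillov model}\label{s.igusa}

In this section we show that $\V$ embeds isometrically in the bounded functions on $\Af^\times$, and that classical forms of all weights together are dense at each tame level. Both arguments are of the kind introduced by Katz \cite{Katz}; compare \cite[\S5]{Howe25}.

\subsection{Definitions}
The Igusa variety $\Ig$ of \cite{CS} (see also \cite[\S4]{Howe20}) is an affine $p$-adic formal scheme, which we take over $\cO_{\Cp}$. It classifies elliptic curves $E$ up to quasi-isogeny, with a quasi-isogeny $\varphi_p$ between $\mu_{p^\infty}\times\Q_p/\Z_p$ and $E[p^\infty]$ and a basis of the rational prime-to-$p$ Tate module. We normalize $E$ so that $\varphi_p$ is an isomorphism and the basis is a basis of the integral Tate module. The group $T(\Q_p)\times G^p$ acts on the right of $\Ig$ by change of basis, and so on the left of its functions.

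The curve $\Tate(q)=\mathbb{G}_m/q^\Z$, with its subgroup $\mu_{p^\infty}$, the points $\zeta_n$ for $p\nmid n$, and all the points $q^{1/n}$, defines a point $c=c(q)$ of $\Ig$. A function $v$ is \emph{cuspidal} if $v(c\gamma)$ involves only positive powers of $q$ for all $\gamma\in T(\Q_p)\times G^p$. The cuspidal functions form the unit ball of $\V$. For $v\in\V$ and $x\in\Af^\times$, let $\Kir(v)(x)$ be the coefficient of $q$ in $v(c[x])$.

After inverting $p$, the $\zeta_{p^r}$ turn $\varphi_p$ into a full level structure at $p$. The \'etale part of $\varphi_p$ identifies the formal group of $E^\vee$ with $\hat{\mathbb{G}}_m$, and $dt/t$ gives a basis $\omega_\can$ of $\omega_{E^\vee}$. Evaluating modular forms on these data defines $\eval_k:S_k\to\V$. This map preserves $q$-expansions, so it is injective. It commutes with $G^p$, and also with $[a]$ for $a\in\Q_p^\times$, since $[a]$ does not change the \'etale part.

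\subsubsection{}\label{sss.formulas}
The $n$th power isogeny $\Tate(q^{1/n})\to\Tate(q)$ gives $c(q)[n]=c(q^{1/n})$ for integers $n\geq1$, and hence for all $n\in\Q_{>0}$. Therefore
\begin{equation}\label{eq.qexp}
v(c[u])=\sum_{n\in\Q_{>0}}\Kir(v)(nu)\,q^n\qquad(u\in\hat\Z^\times).
\end{equation}
Translating $c$ by $\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]$ amounts to the substitution $q^n\mapsto\tau(nb)q^n$. For integral $b$ this is clear from the level structure, and the general case follows on conjugating by $[\Q_{>0}]$. So $\Kir$ is equivariant for the action \eqref{eq.kirillov} with $a\in\Af^\times$ and $b\in\Afp$. For $\Kir\circ\eval_k$ the same computation allows all $b\in\Af$.

\subsection{Finite level}
Let $X/\cO_{\Cp}$ be the compactified modular curve of full level $M$. Let $\fX$ be the ordinary locus, including the cusps, in its formal completion. Let $\fX_r\to\fX$ be the finite \'etale $T(\Z/p^r)$-cover that trivializes the connected and \'etale parts of $E[p^r]$. It is smooth and affine. We write $I_r\subseteq\cO(\fX_r)$ for the ideal of its cusps, and $\fY_r$ for their complement. By Igusa's irreducibility theorem \cite[\S12.6]{KM}, the connected components of $\fX_r$ are the fibers of the Weil pairing $\fX_r\to(\Z/Mp^r)^\times$.

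We have $\Ig=\varprojlim_M\Ig/K(M)$ and $\Ig/K(M)=\varprojlim_r\Ig_r$, where $\Ig_r$ classifies isomorphisms $\mu_{p^r}\times\Z/p^r\cong E[p^r]$ at tame level $M$. Dividing $E$ by $\Z/p^r$ gives an isomorphism $\Ig_r\cong\fY_r$, whose inverse divides by the connected part of the $p^r$-torsion. On $\Ig$ this operation is $\diag(1,p^{-r})\in T(\Q_p)$. It differs from $[p^r]\in T(\Q_p)$ by a central element, which only rescales the tame level structure. Hence:
\begin{itemize}
\item[$(*)$] Modulo $p^n$, every $v\in\cO(\Ig)$ equals $[p^r]v'$ for some $M$, $r$ and $v'\in\cO(\fY_r)/p^n$. We may use any $M$ such that $K(M)$ fixes $v$.
\end{itemize}

\begin{lemma}\label{lem.isometry}
The map $\Kir$ is an isometry for the supremum norm.
\end{lemma}
\begin{proof}
Clearly $\Kir$ does not increase norms. By rescaling, it suffices to show that if $\|v\|\leq1$ and $\Kir(v)\equiv0\bmod p$, then $v\equiv0\bmod p$. By $(*)$ we may assume that $v\bmod p$ is a function on $\fY_r\bmod p$, which is the base change of a smooth curve over $\overline{\mathbb{F}}_p$. By \eqref{eq.qexp}, its expansion vanishes at every cusp $c[u]$. These cusps meet every component, because $[u]$ multiplies the Weil pairing by $u$. So $v\equiv0\bmod p$.
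\end{proof}

\begin{lemma}\label{lem.density}
The space $\sum_{k\geq2}\eval_k(S_k^{K(M)})$ is dense in $\V^{K(M)}$. Moreover $I_r\subseteq\V^{K(M)}$ for every $r$.
\end{lemma}
\begin{proof}
If the function $v$ in $(*)$ is cuspidal, then $v'$ extends over the cusps of $\fX_r\bmod p^n$ and vanishes there. As $\fX_r$ is affine, $v'$ lifts to $I_r$. Classical forms are stable under $[p^r]$, so both claims follow if each element of $I_r$ is a limit of classical cusp forms of tame level $M$.

Let $A$ be the Eisenstein series of level one and weight $4(p-1)$ with constant term $1$. Its $q$-expansion is $1$ modulo $p$, so it lifts the fourth power of the Hasse invariant. Thus $\fX$ is the completion of the affine scheme $X[1/A]$, and $A(E^\vee,\omega_\can)\equiv1\bmod p$.

Let $X_r\to X_{\Cp}$ be the compactified modular curve classifying cyclic subgroups $H\subseteq E$ of order $p^r$ with trivializations of $H$ and $E[p^r]/H$. The generic fiber of $\fX_r$ is the open and closed part of the ordinary locus of $X_r$ on which $H$ is the canonical subgroup. In other words, $\cO(\fX_r)[1/p]$ is a direct factor of
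\[ \cO(X_r[1/A])\otimes_{\cO(X[1/A])}\cO(\fX). \]
Since $\cO(X[1/A])$ is dense in $\cO(\fX)$, the ideal of the cusps in $\cO(X_r[1/A])$ has dense image in $I_r[1/p]$. An element of that ideal has the form $f/A^m$ with $f$ a cusp form. It is the limit, as $j\to\infty$, of the evaluations of the cusp forms $fA^{p^j-m}$.
\end{proof}

\begin{remark}
The proof shows that $\V$ is the closed span of the $[p^r]I_r$ as $M$ and $r$ vary. These ideals are defined over $\Z_p$. So $\V$ is the completed base change of the corresponding space over $\Q_p$, which is how it is defined in \cite{Howe25}.
\end{remark}

\section{Proof of local-global compatibility}\label{s.proof}

From now on we use Lemma \ref{lem.isometry} to regard $\V$ as a closed space of bounded functions on $\Af^\times$.

\subsection{The embedding}\label{ss.embedding}
By \S\ref{sss.formulas} and the uniqueness of Whittaker functionals, $\eval_k$ maps each irreducible $\pi\subseteq S_k$ onto its Kirillov model. This model is spanned by the functions $\phi\otimes y$ with $\phi\in\pi_p$ and $y\in\pi^{(p)}$. Since $\pi_p\subseteq\cC$, Lemma \ref{lem.density} shows that restriction to $\Q_p^\times$ is a continuous map
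\[ \mathrm{res}:\V^{K(M)}\to\cC. \]

Let $w\in W_\pi$ and $x\in\Q_p^\times$. Then $y\mapsto w(y)(x)$ is a Whittaker functional on $\pi^{(p)}$, so it is $y\mapsto\phi(x)y(1)$ for a scalar $\phi(x)$. Applying this to the translates of $y$ gives
\[ w(y)=\phi\otimes y\quad\text{for all }y\in\pi^{(p)},\qquad \phi=\mathrm{res}(w(\xi))\in\cC. \]
The map $w\mapsto\phi$ is the embedding of \cite[\S7.2]{Howe25}, and we identify $W_\pi$ with its image. This image is stable under translation and contains $\pi_p$. It is closed, because $\|\phi\otimes y\|=\|\phi\|\,\|y\|$. Hence
\begin{equation}\label{eq.easy}
\cS+\pi_p\subseteq W_\pi\subseteq\cC.
\end{equation}

\subsection{The matrix identity}

\begin{proof}[Proof of Theorem \ref{main.identity}]
First, for every $\pi$, the entries of $P_\rho(g,h)$ map $\pi_p$ into $\cS$. By Lemma \ref{lem.classical}, we need only test them on $1_{\Z_p}\chi_0$. Modulo $\cS$, translation by $a$ multiplies this function by $\chi_0(a)$. In a basis whose first vector spans $\chi_0\subset\rho_p$, we have
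\[ \bigl(\rho(g)-\chi_0(g)\bigr)\bigl(\rho(h)+\chi_0(h)-\tr\rho(h)\bigr)=\begin{bmatrix}0&*\\0&*\end{bmatrix}\begin{bmatrix}*&*\\0&0\end{bmatrix}=0, \]
as required.

Now fix $\pi$, and fix $M$ divisible by $N$. Let $\gamma\in\Gal(\overline\Q/\Q)$. By Chebotarev's theorem, choose primes $\ell_i\nmid Mp$ and Frobenius elements $\Fr_{\ell_i}$ converging to $\gamma$ in the Galois group of the maximal extension unramified outside $Mp\infty$.

Let $\pi'$ be an irreducible constituent of some $S_{k'}$ with $k'\geq2$, let $\rho'$ be its Galois representation, and let $y\in\pi'^{(p)}$ be a nonzero $K(M)$-fixed vector. On $W_{\pi'}\otimes y\subseteq\V^{K(M)}$, the operator $T_{\ell_i}$ is the scalar $\tr\rho'(\Fr_{\ell_i})$, which tends to $\tr\rho'(\gamma)$. These subspaces have dense span by Lemma \ref{lem.density}, and $\|T_{\ell_i}\|\leq1$. So the $T_{\ell_i}$ converge pointwise to a continuous operator $t(\gamma)$ on $\V^{K(M)}$, which acts on each $W_{\pi'}\otimes y$ by $\tr\rho'(\gamma)$.

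Consider the continuous operator
\[ R=t(\gamma gh)-t(\gamma h)[g]+\bigl(t(\gamma g)-t(\gamma)[g]\bigr)\bigl([h]-t(h)\bigr) \]
on $\V^{K(M)}$. Expanding the product that defines $P_{\rho'}(g,h)$ gives
\begin{equation}\label{eq.R}
\mathrm{res}\bigl(R(\phi\otimes y)\bigr)=y(1)\,\tr\bigl(\rho'(\gamma)P_{\rho'}(g,h)\bigr)\phi\qquad(\phi\in W_{\pi'}).
\end{equation}
By the first paragraph, this lies in $\cS$ when $\phi\in\pi'_p$. Since $\cS$ is closed, Lemma \ref{lem.density} shows that $\mathrm{res}\circ R$ maps all of $\V^{K(M)}$ into $\cS$.

Take $\pi'=\pi$ and $y=\xi$ in \eqref{eq.R}. We find that $\tr(\rho(\gamma)P_\rho(g,h))$ maps $W_\pi$ into $\cS$ for every $\gamma$. As $\rho$ is irreducible, the matrices $\rho(\gamma)$ span $M_2(\Cp)$. So each entry of $P_\rho(g,h)$ maps $W_\pi$ into $\cS$.
\end{proof}

\subsection{The upper bound}
There is an $h\in W_{\Q_p}$ such that $\rho(h)$ has distinct eigenvalues $\lambda_1,\lambda_2$. Otherwise $\rho_p\otimes\rho_p^\vee$ would have constant trace $4$, hence trivial semisimplification, whereas $k-1\neq0$ is one of its Hodge-Tate weights. In an eigenbasis for $\rho(h)$,
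\[ P_\rho(g,h)=\begin{bmatrix}\rho_{11}(g)-[g]&\rho_{12}(g)\\ \rho_{21}(g)&\rho_{22}(g)-[g]\end{bmatrix}\begin{bmatrix}{[h]}-\lambda_2&0\\0&[h]-\lambda_1\end{bmatrix}. \]
Put $J=W_\pi/\cS$, $J_1=([h]-\lambda_2)J$ and $J_2=([h]-\lambda_1)J$. Then $J=J_1+J_2$, because $\lambda_1\neq\lambda_2$. Theorem \ref{main.identity} for the first column reads
\[ \bigl(\rho_{11}(g)-[g]\bigr)J_1=0,\qquad\rho_{21}(g)J_1=0\qquad(g\in W_{\Q_p}). \]
Suppose $J_1\neq0$. The second equation says that $\rho_{11}$ is a subcharacter of $\rho_p$, and the first says that $\Q_p^\times$ acts on $J_1$ by this character. The second column gives the same statement for $J_2$ and $\rho_{22}$. Thus $J$ is spanned by eigenvectors for characters $\chi\subset\rho_p$.

Let $\phi\in\cC$ represent such an eigenvector, and put $\psi=\phi/\chi$. Since $|\chi|=1$, for each $a\in\Q_p^\times$ we have $\psi(ax)-\psi(x)\to0$ as $x\to0$. Taking $a=p$ and using the ultrametric inequality, we see that the functions $u\mapsto\psi(p^nu)$ converge uniformly on $\Z_p^\times$ as $n\to\infty$. Taking $a\in\Z_p^\times$, we see that the limit is a constant $\alpha$. Hence $\phi-\alpha1_{\Z_p}\chi\in\cS$. This proves the inclusion $\subseteq$ in Theorem \ref{main.lg}.

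\subsection{The lower bound}
Lemma \ref{lem.classical} and \eqref{eq.easy} give the inclusion $\supseteq$ unless $\rho_p=\chi_0\oplus\chi_1$ is split. In that case we must still show that $1_{\Z_p}\chi_1\in W_\pi$, where $\chi_1$ has weight $k-1$. We first check that it is enough to construct the image of the new vector.

\begin{lemma}\label{lem.criterion}
If $\phi\in\cC$ and $\phi\otimes\xi\in\V^{K(M)}$ for some $M$, then $\phi\in W_\pi$.
\end{lemma}
\begin{proof}
For $b\in\Q_p$, let $m_b$ be multiplication by $\tau(bx_p)-1$. On classical forms this is the operator $\left[\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right]-1$. By Lemma \ref{lem.density}, it therefore preserves $\bigcup_M\V^{K(M)}$ and commutes with $G^p$ there. Suppose $Z\in\Cp[G^p]$ kills $\xi$. Since $m_b\phi\in\cS\subseteq W_\pi$, we have
\[ m_bZ(\phi\otimes\xi)=Z(m_b\phi\otimes\xi)=m_b\phi\otimes Z\xi=0. \]
The functions $\tau(bx_p)-1$ have no common zero on $\Af^\times$, so $Z(\phi\otimes\xi)=0$. Thus $\xi\mapsto\phi\otimes\xi$ extends to an equivariant map $\pi^{(p)}\to\V$.
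\end{proof}

\begin{theorem}[{Breuil-Emerton \cite[Th\'eor\`eme 1.1.3]{BE}}]\label{thm.BE}
Let $f$ be a newform of weight $k\geq2$ and level $Np^r$, where $p\nmid N$. Assume that $a_p(f)$ is a unit and that the $p$-part $\epsilon_p$ of its character has conductor $p^r$. If $r=0$, let $\tilde f$ be the $p$-stabilization of $f$ of slope $k-1$. If $r>0$, let $\tilde f$ be the newform attached to $f\otimes\epsilon_p^{-1}$. If the Galois representation of $f$ is split at $p$, then $\tilde f=(q\,d/dq)^{k-1}F$ for an overconvergent form $F$ of weight $2-k$ and level $\Gamma_1(Np^s)$, for some $s$.
\end{theorem}

\subsubsection{}
Suppose $\rho_p=\chi_0\oplus\chi_1$. Then $\sigma_p=\chi_0\oplus\eta$ with zero monodromy, where $\eta(x)=x^{k-1}\chi_1(x)$. Let $\kappa$ be a finite order character of $\Af^\times/\Q_{>0}$ of $p$-power conductor. Twisting $\pi$ by $\kappa$ multiplies the function $1_{\Z_p}\eta\otimes\xi$ by $\kappa$, so it does not change its values on $\Q_{>0}$.

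Let $f$ be the newform of the twist in which $\chi_0$ becomes unramified. It satisfies the hypotheses of Theorem \ref{thm.BE}. The form $\tilde f$ is the vector $1_{\Z_p}\eta\otimes\xi$ of the twist in which $\eta$ becomes unramified. By \eqref{eq.qexp},
\[ \tilde f=\sum_{n\geq1}\eta(n)\xi(n)q^n,\qquad\text{so}\qquad F=a_0+\sum_{n\geq1}\chi_1(n)\xi(n)q^n. \]

We may assume that $F$ vanishes at the cusps. Indeed, take a prime $\ell\equiv1\bmod Np^s$. Then $T_\ell$ multiplies the constant term of $F$ at each cusp by $1+\ell^{1-k}$, and it multiplies the series $F-a_0$ by $\ell^{1-k}a_\ell(\tilde f)$. These numbers differ by the Ramanujan bound. So we can replace $F$ by a suitable multiple of $(T_\ell-1-\ell^{1-k})F$.

Take $M$ divisible by $N$. Evaluate $F$ on $(E^\vee,\omega_\can)$, with the embedding $\mu_{Np^s}\hookrightarrow E^\vee$ dual to the second coordinate $E[Np^s]\to\Z/Np^s$. This gives a bounded function on the tower $\varprojlim_r\fX_r$. It vanishes at the cusps, is fixed by $[\hat\Z^\times]$, and has the above expansion at $c$. Let $\delta:\varprojlim_r\fX_r\to\Z_p^\times$ be the Weil pairing, normalized so that $\delta(c[u])=u_p$.

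The function $v=\chi_1(\delta)F$ is a limit of elements of $\bigcup_rI_r[1/p]$, so it lies in $\V^{K(M)}$ by Lemma \ref{lem.density}. For $u\in\hat\Z^\times$,
\[ v(c[u])=\sum_{n\geq1}\chi_1(nu_p)\xi(n)q^n. \]
Comparing with \eqref{eq.qexp} gives $v=1_{\Z_p}\chi_1\otimes\xi$. Lemma \ref{lem.criterion} now gives $1_{\Z_p}\chi_1\in W_\pi$, and Theorem \ref{main.lg} is proved. \qed

\end{document}
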